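# Log centers without the minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár proved that on a log canonical pair a union of log centers of minimal log discrepancy less than $1/6$ is seminormal, and that minimal log discrepancies with sum less than $1$ are subadditive under intersection. His proof uses the minimal model program for log canonical pairs. We prove both statements directly on a log resolution, with one vanishing theorem and no minimal model theory. Seminormality is obtained under a weaker hypothesis.

## 1. Introduction

We work over a field of characteristic $0$. Throughout, $(X,\Delta)$ is a log canonical (lc) pair. Thus $X$ is a normal variety, $\Delta\ge 0$, the divisor $K_X+\Delta$ is $\mathbb R$-Cartier, and the log discrepancy $A(E)=1+a(E,X,\Delta)$ is nonnegative for every prime divisor $E$ over $X$.

For an irreducible subvariety $Z$, let $\operatorname{mld}(Z)$ be the infimum of $A(E)$ over the divisors $E$ with center $Z$. One calls $Z$ a *log center* if $\operatorname{mld}(Z)<1$.

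**Theorem 1** (Kollár [Ko14]). *Let $Z_1,\dots,Z_m$ be log centers of $(X,\Delta)$.*

1. *If $\operatorname{mld}(Z_i)<\frac16$ for every $i$, then $Z_1\cup\dots\cup Z_m$ is seminormal.*
2. *If $\sum_i\operatorname{mld}(Z_i)<1$, then every irreducible component $W$ of $Z_1\cap\dots\cap Z_m$ is a log center, and $\operatorname{mld}(W)\le\sum_i\operatorname{mld}(Z_i)$.*

### Previous work

The case $\operatorname{mld}(Z_i)=0$ is due to Ambro [Am03, Am11], following Kawamata and others; see also Fujino [Fu11]. It rests on the torsion-freeness theorem recalled in §2.

Kollár proved Theorem 1 and showed that its bounds are sharp. His proof has four steps:

- extract the relevant divisors on a $\mathbb Q$-factorial dlt model, which requires [BCHM];
- run a second minimal model program, which terminates by Birkar [Bi12] and Hacon–Xu [HX13];
- reduce to plane curves, using the Cohen–Macaulay property of divisors on dlt pairs and covers of surface quotient singularities;
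- descend to $X$, using torsion-freeness for part (1).

The extension to crepant log structures [Ko13, Ch. 7] also relies on the minimal model program. So does the theorem of Kollár and Kovács [KK22] that log centers are Du Bois under a bound depending on the dimension. I know of no earlier proof of Theorem 1 that avoids it.

### What is new

We give a proof in which the first three steps disappear. Apart from textbook facts, it uses only resolution of singularities and the torsion-freeness theorem, the latter only for $R^1$ and on a smooth variety. We prove the following two statements.

**Theorem A.** *Let $Z\subset X$ be a reduced closed subscheme with ideal $I$. Suppose that each irreducible component $Z_i$ of $Z$ is the center of a divisor $E_i$ with $A(E_i)<\frac16\operatorname{ord}_{E_i}I$. Then $Z$ is seminormal.*

**Theorem B.** *Let $E_1,\dots,E_m$ be divisors over $X$ with centers $Z_1,\dots,Z_m$, and suppose that $\epsilon:=\sum_iA(E_i)<1$. Then each irreducible component $W$ of $\bigcap_i Z_i$ is the center of a divisor $E$ with $A(E)\le\epsilon$.*

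Theorem A implies Theorem 1(1), because $\operatorname{ord}_{E_i}I\ge1$. Theorem B implies Theorem 1(2) by taking the infimum over the $E_i$.

The hypothesis of Theorem A is strictly weaker than Kollár's. For example, the origin of the canonical singularity $x^2+y^3+z^7+w^{41}=0$ is not a log center. Yet the weights $(861,574,246,42)$ define a divisor over it with $A(E)=1$ and $\operatorname{ord}_EI=42$.

The proof of Theorem B needs no vanishing theorem beyond Kawamata–Viehweg, even when the pair is not klt. In particular it proves Ambro's theorem on intersections of lc centers without the torsion-freeness theorem.

## 2. Log resolutions and vanishing

Both theorems are local, so let $X=\operatorname{Spec}R$. We view functions on $X$ and on its birational models as elements of one function field.

A *log resolution* of nonzero ideals $\mathfrak a_1,\dots,\mathfrak a_l\subset R$ is a projective birational morphism $g\colon Y\to X$ with $Y$ smooth and
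$$\mathfrak a_j\mathcal O_Y=\mathcal O_Y(-F_j),\qquad K_Y+\Delta_Y=g^*(K_X+\Delta),$$
such that the components of $\Delta_Y$ and of the $F_j$ together form a simple normal crossing (snc) divisor. We may choose $Y$ to dominate any given projective birational model. In particular, we may assume that finitely many given divisors over $X$ lie on $Y$.

A prime divisor $E\subset Y$ has coefficient $1-A(E)$ in $\Delta_Y$. This is at most $1$, and it is nonnegative if $E$ is not exceptional.

**Theorem 2** (torsion-freeness; [Am03, Thm. 3.2(i)], [Am11, §3], [Fu11, Thm. 6.3(i)]). *Let $g\colon Y\to X$ be projective with $Y$ smooth. Let $B$ be an $\mathbb R$-divisor with snc support and coefficients in $[0,1]$, and let $L$ be a Cartier divisor such that $L-K_Y-B$ is $g$-semiample. If a section of $R^1g_*\mathcal O_Y(L)$ has zero germ at the generic point of $g(T)$ for every stratum $T$, then it is zero. Here a stratum is $Y$ or an irreducible component of an intersection of components of $\lfloor B\rfloor$.*

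The references assume that the ground field is algebraically closed. The general case follows by flat base change.

On a log resolution, let $N=\sum t_jF_j$ with real $t_j\ge0$. Then $-N$ is $g$-semiample. Taking $B$ to be the fractional part $\{\Delta_Y+N\}$ gives
$$H^1\bigl(Y,\mathcal O_Y(-\lfloor\Delta_Y+N\rfloor)\bigr)=0.\tag{V}$$
This special case is the usual local form of Kawamata–Viehweg vanishing [La04, Thm. 9.4.17].

## 3. Seminormality

A reduced scheme $Z$ is *seminormal* if every finite universal homeomorphism $Z'\to Z$ with $Z'$ reduced is an isomorphism. We use the following standard criterion [Sw80], and recall its proof.

**Lemma 3.** *Let $Z=\operatorname{Spec}O$ be reduced and of finite type. Suppose that for all $a,b\in O$ with $a^3=b^2$ there is $c\in O$ with $c^2=a$ and $c^3=b$. Then $Z$ is seminormal.*

*Proof.* Suppose that $O\subsetneq O'$ defines a finite universal homeomorphism, with $O'$ reduced. Let $\mathfrak r\subset O'$ be the radical of the conductor, and let $\mathfrak p\subset O$ be a minimal prime of the conductor. The ring $O'_{\mathfrak p}$ is local, with maximal ideal $\mathfrak r_{\mathfrak p}$ and the same residue field as $O_{\mathfrak p}$. Hence $O_{\mathfrak p}+\mathfrak r_{\mathfrak p}=O'_{\mathfrak p}\ne O_{\mathfrak p}$, and some $x\in\mathfrak r$ is not in $O$.

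All high powers of $x$ lie in $O$. Let $\phi$ be the last power that does not. Then $\phi^2,\phi^3\in O$, so there is $c\in O$ with $c^2=\phi^2$ and $c^3=\phi^3$. This gives $(c-\phi)^3=0$, so $\phi=c\in O$, a contradiction. ∎

We will construct $c$ by gluing $b/a$ on one open subset of a log resolution to $0$ on another. The choice of the divisor $S$ in the next proof follows Ambro [Am11, §4].

**Lemma 4 (gluing).** *On a log resolution as in §2, let $N=\sum t_jF_j$ with all $t_j>0$. Write $n_E$ for the coefficient of $E$ in $N$. Let $Y=U\cup V$ with $U,V$ open and nonempty, and let $\tau\in\mathcal O_Y(U)$. Suppose that*
$$\operatorname{ord}_E\tau>n_E\quad\text{for every component $E$ of $N$ that meets }U\cap V.$$
*Then there is $c\in R$ such that, for every component $E$ of $N$ with $A(E)\le n_E$,*
$$c|_E=\tau|_E\ \text{ if $E$ meets $U$},\qquad c|_E=0\ \text{ if $E$ meets $V$}.$$

*Proof.* Let $S$ be the sum of the prime divisors that have coefficient $1$ in $\Delta_Y$ and $0$ in $N$. Put
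$$M=\lfloor\Delta_Y+N\rfloor-S,\qquad\mathcal L=\mathcal O_Y(-M).$$
The coefficients $m_E$ of $M$ satisfy:

- (a) $m_E\le\lfloor n_E\rfloor+1$ always, and $m_E\le0$ if $n_E=0$;
- (b) $m_E\ge0$ if $E$ is not exceptional;
- (c) $m_E\ge1$ if $n_E>0$ and $A(E)\le n_E$.

By (a), $\tau$ is a section of $\mathcal L$ over $U\cap V$. It therefore defines a Čech class
$$\xi\in H^1(Y,\mathcal L)=H^0(X,R^1g_*\mathcal L).$$
By (a) again, $\tau$ is a section of $\mathcal L$ over all of $U\setminus\operatorname{Supp}N$, so $\xi$ restricts to zero on $Y\setminus\operatorname{Supp}N$. Now $\operatorname{Supp}N=g^{-1}(\Sigma)$, where $\Sigma$ is the zero set of $\prod\mathfrak a_j$. Thus $\xi$ is supported on $\Sigma$.

Put $B=\{\Delta_Y+N\}+S$. Then $\lfloor B\rfloor=S$, and
$$-M-K_Y-B=-g^*(K_X+\Delta)-N$$
is $g$-semiample. Since $S+N$ has snc support and $S,N$ have no common component, no stratum lies in $\operatorname{Supp}N$. So no stratum maps into $\Sigma$, and Theorem 2 gives $\xi=0$.

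By the Mayer–Vietoris sequence, $\tau=p+c$ with $p\in\mathcal L(U)$ and $c\in\mathcal L(V)$. By (b), the rational function $c=\tau-p$ has no pole along a non-exceptional divisor, either on $V$ or on $U$. Since $X$ is normal, $c\in R$. The remaining assertions follow from (c). ∎

**Proof of Theorem A.** Let $a,b\in R$ satisfy $f:=a^3-b^2\in I$. By Lemma 3, it suffices to find $c\in R$ with $c^2\equiv a$ and $c^3\equiv b$ modulo $I$. Adding elements of $I$, we may assume $a,b\ne0$. If $f=0$, then $c=b/a$ lies in $R$ by normality and we are done. So assume $f\ne0$, and put
$$u=b^2/a^3,\qquad\tau=b/a.$$
Then
$$\tau^2=ua,\qquad\tau^3=ub,\qquad a^3=\frac f{1-u},\qquad\tau^6=\frac{u^3}{1-u}\,f.\tag{1}$$

Take a log resolution $Y$ of $I$ that contains the $E_i$ and on which $u$ is a morphism to $\mathbb P^1$. Write $I\mathcal O_Y=\mathcal O_Y(-F)$. Choose $0<t<\frac16$ with $A(E_i)\le t\operatorname{ord}_{E_i}I$ for all $i$, and set
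$$N=tF,\qquad U=\{u\ne0,\infty\},\qquad V=\{u\ne1\}.$$

The function $\tau$ is regular on $U$, because $\tau^2=ua$ is. On $U\cap V$ both $u$ and $1-u$ are units. So if a component $E$ of $F$ meets $U\cap V$, the last identity in (1) gives
$$\operatorname{ord}_E\tau=\tfrac16\operatorname{ord}_Ef>t\operatorname{ord}_EI.$$
Thus Lemma 4 applies and yields $c\in R$. For each $i$ there are two cases.

- If $E_i$ meets $V$, then $c$ vanishes on $E_i$. So do $a^3=f/(1-u)$ and $b^2=a^3-f$, since $1/(1-u)$ is regular on $V$.
- Otherwise $u=1$ on $E_i$. Then $E_i\subset U$, so $c=\tau$ on $E_i$, and (1) gives $c^2=a$ and $c^3=b$ there.

In both cases $c^2-a$ and $c^3-b$ vanish on $E_i$, hence on $Z_i$. Therefore they lie in $I$. ∎

## 4. Intersections

This section is independent of §3, and (V) is the only vanishing theorem it uses. We attach an integer $\mu(\mathfrak a)$ to each nonzero ideal. We then find two ideals that differ on a resolution by a single prime divisor $E$ over $W$, and between which $\mu$ jumps. The jump forces $A(E)\le\epsilon$.

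### 4.1. The summation formula

Let $\mathfrak c=\prod\mathfrak a_j^{t_j}$ be a formal product of nonzero ideals with real exponents $t_j\ge0$. Put $N=\sum t_jF_j$ on a log resolution. The *multiplier ideal* of $\mathfrak c$ on $(X,\Delta)$ is
$$\mathcal J(\mathfrak c)=H^0\bigl(Y,\mathcal O_Y(-\lfloor\Delta_Y+N\rfloor)\bigr)\subset R.$$
It is independent of the resolution. Equivalently, $h\in\mathcal J(\mathfrak c)$ if and only if
$$\operatorname{ord}_Gh>\sum_j t_j\operatorname{ord}_G\mathfrak a_j-A(G)\quad\text{for every divisor $G$ over $X$}.\tag{2}$$

The next lemma is the summation formula of Mustață, Takagi and Jow–Miller [Mu02, Ta06, JM08]. We include a short proof that allows a boundary $\Delta$.

**Lemma 5.** *For nonzero ideals $\mathfrak a,\mathfrak a'$ and $t\ge 0$,*
$$\mathcal J\bigl(\mathfrak c\cdot(\mathfrak a+\mathfrak a')^t\bigr)\subset\sum_{0\le s\le t}\mathcal J\bigl(\mathfrak c\cdot\mathfrak a^s\,\mathfrak a'^{\,t-s}\bigr).$$

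*Proof.* Call the right side $\mathfrak s$. On a common log resolution, the ideals $\mathfrak a$, $\mathfrak a'$ and $\mathfrak a+\mathfrak a'$ define divisors $C+P$, $C+Q$ and $C$, where $P$ and $Q$ are effective and disjoint. Put
$$\mathcal L(x,y)=\mathcal O_Y\bigl(-\lfloor\Delta_Y+N+tC+xP+yQ\rfloor\bigr).$$
For $0\le s\le t$ the sequence
$$0\to\mathcal L(s,t-s)\to\mathcal L(s,0)\oplus\mathcal L(0,t-s)\to\mathcal L(0,0)\to0$$
is exact, as one sees on $Y\setminus P$ and on $Y\setminus Q$. Its first term has no $H^1$, by (V). So any $h\in H^0(\mathcal L(0,0))$ can be written as
$$h=p_s+q_s,\qquad p_s\in H^0(\mathcal L(s,0)),\quad q_s\in H^0(\mathcal L(0,t-s)).$$
Here $p_s$ is unique modulo $H^0(\mathcal L(s,t-s))\subset\mathfrak s$.

The same decomposition works for every $s'$ near $s$, because $\lfloor x'\rfloor\le\lfloor x\rfloor$ for $x'$ near $x$. Hence the class of $p_s$ in $R/\mathfrak s$ is locally constant on $[0,t]$, and so constant. We may take $p_0=h$ and $p_t=0$. Thus $h\in\mathfrak s$. ∎

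### 4.2. An order function

We are now in the setting of Theorem B. Take a log resolution $g\colon Y\to X$ of $\sum_iI_{Z_i}$, and let $F$ be the divisor of this ideal. After shrinking $X$ to an affine neighborhood of the generic point of $W$, we may assume that every component of $F$ has center $W$.

For $0\ne f\in R$ put
$$\chi(f)=\sum_{i=1}^m\operatorname{ord}_{E_i}f.$$
For each integer $n\ge0$, let $\mathfrak b_n$ be the ideal generated by all $f$ with $\chi(f)\ge n$. These ideals decrease with $n$, and
$$\mathfrak b_0=R,\qquad\mathfrak b_1=\sum_iI_{Z_i},\qquad\mathfrak b_1\mathfrak b_n\subset\mathfrak b_{n+1}.$$
For a nonzero ideal $\mathfrak a$, define
$$\mu(\mathfrak a)=\sup\{n:\mathfrak a\subset\mathfrak b_n\}.$$

The idea of mixing valuation ideals in this way and applying the summation formula comes from Xu and Zhuang [XZ21]. Part (ii) below is a form of Izumi's inequality [Iz85], with its usual proof.

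**Lemma 6.** *Let $\mathfrak a,\mathfrak a'$ be nonzero ideals and let $s,t\ge0$. Then:*

- (i) $\mu\bigl(\mathcal J(\mathfrak a^s\mathfrak a'^{\,t})\bigr)>s\mu(\mathfrak a)+t\mu(\mathfrak a')-\epsilon$;
- (ii) $\mu(\mathfrak a)<\infty$.

*Proof.* We start with (ii). Fix a closed point $x\in W$. Take a projective resolution that contains the $E_i$ and on which the fiber over $x$ is a divisor. This fiber is connected, since $X$ is normal, and it meets every $E_i$.

Let $G$ be a component of the fiber and let $G'\ne G$ be a prime divisor meeting $G$. Let $H$ be ample and $d=\dim X$. For $0\ne f\in R$ the divisor $\operatorname{div}f$ is effective, so
$$0=(\operatorname{div}f\cdot G\cdot H^{d-2})\ge(G^2\cdot H^{d-2})\operatorname{ord}_Gf+(G'\cdot G\cdot H^{d-2})\operatorname{ord}_{G'}f.$$
The last intersection number is positive. Hence on $R$ the valuation $\operatorname{ord}_{G'}$ is at most a constant multiple of $\operatorname{ord}_G$.

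Fix a component $G_0$ of the fiber. By connectedness there is $\gamma>0$ with $\chi\le\gamma\operatorname{ord}_{G_0}$ on $R\setminus\{0\}$. Then $\operatorname{ord}_{G_0}\mathfrak b_n\ge n/\gamma$, so $\mu(\mathfrak a)\le\gamma\operatorname{ord}_{G_0}\mathfrak a<\infty$.

For (i), choose finitely many $f_j$ and $f'_k$ with
$$\mathfrak a\subset(f_j)_j,\quad\chi(f_j)\ge\mu(\mathfrak a),\qquad\mathfrak a'\subset(f'_k)_k,\quad\chi(f'_k)\ge\mu(\mathfrak a').$$
Enlarging the ideals enlarges the multiplier ideal. So, by repeated use of Lemma 5, $\mathcal J(\mathfrak a^s\mathfrak a'^{\,t})$ lies in the sum of the ideals
$$\mathcal J\Bigl(\prod_j(f_j)^{s_j}\prod_k(f'_k)^{t_k}\Bigr),\qquad s_j,t_k\ge 0,\quad \sum s_j=s,\quad\sum t_k=t.$$
Let $h\ne0$ belong to one of these. Adding the inequalities (2) for $G=E_1,\dots,E_m$ gives
$$\chi(h)>\sum s_j\chi(f_j)+\sum t_k\chi(f'_k)-\epsilon\ge s\mu(\mathfrak a)+t\mu(\mathfrak a')-\epsilon.$$
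So all such $h$ lie in $\mathfrak b_n$, where $n$ is the least nonnegative integer exceeding the right side. ∎

### 4.3. Proof of Theorem B

*Step 1: choice of $E$.* Write $F=G_1+\dots+G_r$ as a sum of prime divisors, with repetitions. Let $\Gamma$ be the reduced divisor with the same support as $\Delta_Y$. Choose a Cartier divisor $D\ge\Gamma$ such that, with
$$D_j=D+G_1+\dots+G_j\qquad(0\le j\le r),$$
all the sheaves $\mathcal O_Y(-D_j)$ are globally generated. For instance, take $D=\operatorname{div}f-H$, where $H$ is sufficiently ample and $0\ne f\in R$ vanishes to high order along the components of $H$ and $\Gamma$.

Define ideals of $R$ by
$$\mathfrak a_j=H^0\bigl(Y,\mathcal O_Y(-D_j)\bigr)\ \text{ for }j<r,\qquad\mathfrak a_r=\mathfrak b_1\mathfrak a_0.$$
Then $\mathfrak a_j\mathcal O_Y=\mathcal O_Y(-D_j)$ for every $j\le r$, and $\mu(\mathfrak a_r)\ge\mu(\mathfrak a_0)+1$. Since $\mu$ takes integer values, there is $j$ with $\mu(\mathfrak a_j)\ge\mu(\mathfrak a_{j-1})+1$. Put
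$$E=G_j,\qquad\mathfrak a=\mathfrak a_{j-1},\qquad\mathfrak a'=\mathfrak a_j.$$
The center of $E$ is $W$.

*Step 2: $A(E)\le\epsilon$.* Suppose not. Since $\epsilon<1$, we can fix $t$ with $\epsilon<t<\min\{1,A(E)\}$. Let $0<\delta<1-t$.

The divisor $\Delta_Y+tE-\delta\Gamma$ has snc support. All its coefficients are less than $1$, because $(X,\Delta)$ is lc and $t<A(E)$. Hence all its log discrepancies are positive [KM98, Cor. 2.31]. That is, for every divisor $G$ over $X$,
$$A(G)-t\operatorname{ord}_GE+\delta\operatorname{ord}_G\Gamma>0.$$
We have $\operatorname{ord}_G\mathfrak a'=\operatorname{ord}_G\mathfrak a+\operatorname{ord}_GE$ and $\operatorname{ord}_G\mathfrak a\ge\operatorname{ord}_G\Gamma$. It follows that
$$\operatorname{ord}_G\mathfrak a>(1-t-\delta)\operatorname{ord}_G\mathfrak a+t\operatorname{ord}_G\mathfrak a'-A(G).$$
By (2), this means $\mathfrak a\subset\mathcal J(\mathfrak a^{1-t-\delta}\mathfrak a'^{\,t})$. Lemma 6(i) now gives
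$$\mu(\mathfrak a)>(1-t-\delta)\mu(\mathfrak a)+t\bigl(\mu(\mathfrak a)+1\bigr)-\epsilon,$$
that is, $\delta\mu(\mathfrak a)>t-\epsilon$. The number $\mu(\mathfrak a)$ is finite and independent of $\delta$. Letting $\delta\to0$ gives $t\le\epsilon$, a contradiction. ∎

This completes the proof of Theorem 1.

## 5. A complement: the bound 1/2

This section is not needed for Theorem 1. It shows that Lemma 4 also yields the application that motivated [Ko14]. No novelty is claimed for the statements; compare [Ko13, Ch. 7].

**Proposition 7.** *Let $Z=\bigcup Z_i$ and $Z'=\bigcup Z'_j$ be reduced unions of log centers, with $\operatorname{mld}(Z_i)+\operatorname{mld}(Z'_j)<\frac12$ for all $i,j$. Then the scheme $Z\cap Z'$ is reduced.*

*Proof.* Let $I,I'$ be the ideals of $Z,Z'$, and let $\tau\in R$ satisfy $\tau^2\in I+I'$. We must show that $\tau\in I+I'$. Choose divisors $E_i,E'_j$ with centers $Z_i,Z'_j$, and numbers $t,t'>0$, such that
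$$A(E_i)\le t,\qquad A(E'_j)\le t',\qquad t+t'<\tfrac12.$$
On a log resolution containing these divisors, let $I$, $I'$ and $I+I'$ define $C+P$, $C+Q$ and $C$. Then $P\cap Q=\emptyset$ and $\operatorname{div}\tau\ge\frac12C$. So Lemma 4 applies with
$$N=t(C+P)+t'(C+Q),\qquad U=Y\setminus P,\qquad V=Y\setminus Q,$$
and gives $c\in R$.

On any $E_i$ or $E'_j$ contained in $C$, we have $\tau=0$ and hence $c=0$. Every other $E_i$ lies in $P\subset V$, so $c=0$ on it. Every other $E'_j$ lies in $Q\subset U$, so $c=\tau$ on it. Thus $c\in I$ and $\tau-c\in I'$. ∎

**Corollary 8** (Kollár [Ko14]). *Suppose that $X$ maps to a smooth curve and that $(X,X_0+\Delta)$ is lc for every closed fiber $X_0$. Let $Z$ be a reduced union of components of $\Delta$ with coefficients greater than $\frac12$. Then $Z$ is flat over the curve, with reduced fibers.*

*Proof.* Log canonicity implies that $X_0$ is reduced and contains no component of $\Delta$. The latter gives flatness. For the pair $(X,X_0+\Delta)$, the components of $X_0$ have mld $0$ and those of $Z$ have mld less than $\frac12$. So $Z\cap X_0$ is reduced by Proposition 7. ∎

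## References

[Am03] F. Ambro, *Quasi-log varieties*, Proc. Steklov Inst. Math. 240 (2003), 214–233.

[Am11] F. Ambro, *Basic properties of log canonical centers*, in: Classification of Algebraic Varieties, EMS, 2011, 39–48; arXiv:math/0611205.

[Bi12] C. Birkar, *Existence of log canonical flips and a special LMMP*, Publ. Math. IHÉS 115 (2012), 325–368.

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010), 405–468.

[Fu11] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. RIMS 47 (2011), 727–789.

[HX13] C. Hacon, C. Xu, *Existence of log canonical closures*, Invent. Math. 192 (2013), 161–195.

[Iz85] S. Izumi, *A measure of integrity for local analytic algebras*, Publ. RIMS 21 (1985), 719–735.

[JM08] S.-Y. Jow, E. Miller, *Multiplier ideals of sums via cellular resolutions*, Math. Res. Lett. 15 (2008), 359–373.

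[Ko13] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge Univ. Press, 2013.

[Ko14] J. Kollár, *Semi-normal log centres and deformations of pairs*, Proc. Edinb. Math. Soc. 57 (2014), 191–199; arXiv:1103.0528.

[KK22] J. Kollár, S. Kovács, *Du Bois property of log centers*, arXiv:2209.14480.

[KM98] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.

[La04] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[Mu02] M. Mustață, *The multiplier ideals of a sum of ideals*, Trans. Amer. Math. Soc. 354 (2002), 205–217.

[Sw80] R. G. Swan, *On seminormality*, J. Algebra 67 (1980), 210–229.

[Ta06] S. Takagi, *Formulas for multiplier ideals on singular varieties*, Amer. J. Math. 128 (2006), 1345–1362.

[XZ21] C. Xu, Z. Zhuang, *Uniqueness of the minimizer of the normalized volume function*, Camb. J. Math. 9 (2021), 149–176; arXiv:2005.08303.
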